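\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbf{T}^3}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\,{\rm d}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}.\ }{\quad$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf A justification of hyperbolic fluid models of arbitrary order\\[0.5ex]
for the Boltzmann equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
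\end{center}

\begin{abstract}
We consider the Boltzmann equation for hard spheres at a small Knudsen number $\e$.
Beyond the Navier--Stokes order the Chapman--Enskog expansion produces unstable equations, and it is an old problem to replace them by well-posed ones whose accuracy can be proved.
For every $N\geq1$ we construct a closed system of finitely many first order equations.
It is symmetric hyperbolic and Galilean invariant, it conserves mass, momentum and energy, and it is well-posed uniformly in $\e$.
We prove that it approximates the distribution function with an error $O(\e^{N+1})$, and the conserved densities and their fluxes with an error $O(\e^{2N+1})$.
This holds for well-prepared data of any size as long as the Euler solution is smooth.
For arbitrary data within a small multiple of $\e$ of equilibrium, it holds at all times after an initial layer.
The doubling of the order comes from a duality argument adapted from Iguchi's work on water waves.
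\end{abstract}

\section{Introduction}
We are concerned with a rarefied gas of hard spheres in the periodic box $\T$.
Its distribution function $F(t,x,v)$, $v\in\R^3$, obeys the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla F=\e^{-1}Q(F,F),
\end{equation}
where $\e\in(0,1]$ is the Knudsen number and
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}B\,(F'G'_*+F'_*G'-FG_*-F_*G)\dd v_*\dd\omega,
\qquad B=|(v-v_*)\cdot\omega|.
\]
Stars and primes indicate evaluation at $v_*$, at $v'=v-((v-v_*)\cdot\omega)\omega$, and at $v_*'=v+v_*-v'$.

Let $\rho$, $u$ and $\sigma^2$ be the density, the velocity and the temperature of $F$, and put
\[
w=(\log\rho,u,\log\sigma),\qquad \xi=\frac{v-u}{\sigma},\qquad
\mu(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2},\qquad M_w=\rho\sigma^{-3}\mu(\xi).
\]
We write $F=M_wG$ with $G=1+g(t,x,\xi)$.
Then $g$ is orthogonal in $\sH=L^2(\mu\dd\xi)$ to the space $\sN={\rm span}\{1,\xi_i,|\xi|^2\}$ of collision invariants.
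Put $\Gamma(\varphi,\psi)=\mu^{-1}Q(\mu\varphi,\mu\psi)$, $L=-2\Gamma(1,\cdot)$, and
\[
X_0=1,\quad X_i=\xi_i-\partial_{\xi_i}\ \ (i=1,2,3),\quad X_4=|\xi|^2-3-\xi\cdot\nabla_\xi,
\]
\[
X[\dot w]=\dot w_0X_0+\sigma^{-1}\sum_{i=1}^3\dot w_iX_i+\dot w_4X_4\qquad(\dot w\in\R^5).
\]
By the chain rule and the homogeneity of $B$, equation \eqref{BE} becomes
\begin{equation}\label{BG}
\cD_tG+v_l\cD_lG=\e^{-1}\rho\sigma\,\Gamma(G,G),\qquad
\cD_t=\partial_t+X[\partial_tw],\quad \cD_l=\partial_l+X[\partial_lw].
\end{equation}
Here $v_l=u_l+\sigma\xi_l$, and $l$ is summed from $1$ to $3$.
We shall choose a finite-dimensional space $V=V_N\subset\sH$, with orthogonal projection $P$, and study the model
\begin{equation}\label{model}
P\cD_tG+Pv_lP\cD_lG=\e^{-1}\rho\sigma\,P\Gamma(G,G),\qquad G=1+g,\quad g\in V\ominus\sN.
\end{equation}
This is a first order system for the finitely many unknowns $Z=(w,g)$, which depend only on $(t,x)$.

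The classical way to close the conservation laws for $w$ is the Chapman--Enskog expansion $g\sim\sum_k\e^kg_k[w]$, in which $g_k[w]$ contains $k$ derivatives of $w$; see \cite{CC}.
Its first truncations give the Euler, Navier--Stokes, Burnett and super-Burnett equations.
For the Euler equations R.~E. Caflisch \cite{Caf} proved that
\[
\|w^{\rm B}-w^{\rm E}\|\lesssim\e,
\]
where $w^{\rm B}$ belongs to a solution of \eqref{BE}; see also \cite{GJJ}.
The Navier--Stokes equations improve the order to
\[
\|w^{\rm B}-w^{\rm NS}\|\lesssim\e^2.
\]
For rigorous comparisons at this level we refer to \cite{KMN,Lac,LYZ,DL}.
At the next step the procedure fails.
A.~V. Bobylev \cite{Bob82} found, for Maxwell molecules, that the Burnett and super-Burnett equations amplify short waves.
Hilbert-type expansions can be justified to high order \cite{Caf,Guo}, but they consist of linear corrections to a given limit flow and do not provide a closed model.
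The question is therefore whether closed, well-posed equations exist beyond the Navier--Stokes order, and whether their solutions really attain the higher accuracy.
We refer to \cite{Bob18,GK,SR} for discussions of this question.

Many models have been proposed.
They include Grad's moment equations \cite{Grad}, the entropy-based closures \cite{Lev}, modified Burnett equations \cite{JS,Bob08}, and the regularized $13$-moment equations \cite{ST,CTY}.
Grad's $13$-moment system is not hyperbolic in any neighborhood of equilibrium \cite{CFL13}.
Z.~Cai, Y.~Fan and R.~Li \cite{CFL} restored hyperbolicity for polynomial moment systems, and the inner projection in \eqref{model} is their device in the form given in \cite{FKLLT}.
With polynomials, however, the transport coefficients of hard spheres are replaced by Galerkin approximations.
Moments adapted to the Chapman--Enskog expansion were introduced by H.~Struchtrup \cite{Str} and, for linear equations, by P.~Kauf, M.~Torrilhon and M.~Junk \cite{KTJ}.
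The closest work known to us is that of Z.~Cai, R.~Li, Y.~Lu and Y.~Wang \cite{CLLW}.
By retaining the terms up to order $N$, they obtain models of formal order $N+1$, and of formal order $2N$ if the collision operator is linearized.
To our knowledge, no error estimate beyond the Navier--Stokes order has been proved between solutions of a closed nonlinear fluid model and of \eqref{BE}.

A parallel situation arises for water waves.
Expansions in the shallowness $\delta$ lead to equations with derivatives of ever higher order, and Galerkin approximations in the vertical variable avoid them; see \cite{Duc}.
For one such approximation, the Isobe--Kakinuma model, the ansatz for the potential over a flat bottom is accurate only to $O(\delta^{2N+2})$.
Nevertheless T.~Iguchi \cite{Igu} proved that the water surface is accurate to $O(\delta^{4N+2})$.
He constructs from the solution of the model a modified potential of about twice the degree.
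He then pairs the error with a test function expanded in the same manner, so that two small factors are multiplied.

We follow this plan with the velocity in place of the vertical variable, and obtain
\begin{equation}\label{goal}
\|w^{\rm B}-w\|\lesssim\e^{2N+1},
\end{equation}
although the distribution function is approximated only to $O(\e^{N+1})$.
Laplace's equation is linear and symmetric, so that in \cite{Igu} the trial functions and the test functions have the same expansion.
This is not so for \eqref{BG}.
We therefore include in $V$ also the functions generated by the adjoints of the transport and collision operators, and this gives the doubling for the nonlinear equation.
For $N=1$ the duality reduces to the classical fact that the Burnett coefficients can be computed from $g_1$ alone \cite[Chapter~15]{CC}.

Section~\ref{s2} defines $V$ and states the results, and Section~\ref{s3} collects estimates related to the collision operator.
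Uniform bounds for the model are derived in Sections~\ref{s4} and~\ref{s5}.
Section~\ref{s6} contains the duality argument, and Section~\ref{s7} turns it into a residual estimate.
The two error estimates are proved in Sections~\ref{s8} and~\ref{s9}.

\section{Main results}\label{s2}
{\bf Notation}.
The inner product and the norm of $\sH$ are $\ip{\cdot}{\cdot}$ and $|\cdot|$.
The orthogonal projection onto $\sN$ is $\Pi$, and $\varphi^\perp=\varphi-\Pi\varphi$.
We denote by $L^{-1}$ the inverse of $L$ on $\sN^\perp$, extended by zero on $\sN$.
The norm of $H^m(\T)$, for functions with values in $\R^5$ or $\sH$, is $\|\cdot\|_m$, and $\|\cdot\|_\infty$ is the supremum norm.
We put $L^2_\theta=L^2(e^{|v|^2/2\theta}\dd v)$.
The positive constants $c$, $C$, and those implicit in $\lesssim$, may depend on $N$ but never on $\e$.
Throughout,
\[
n=2N+1,\qquad s=(n+2)^2.
\]

\medskip
The adjoints of the $X_a$ in $\sH$ are $X_0^*=1$, $X_i^*=\partial_{\xi_i}$ and $X_4^*=\xi\cdot\nabla_\xi$.
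We define $\Gamma^*$ by $\ip{\Gamma(\varphi,\chi)}{\psi}=\ip{\chi}{\Gamma^*(\varphi,\psi)}$, and put $\xi_0=1$.
Starting from Grad's thirteen moments, we define finite-dimensional spaces $Y_k$ and $E_k$ by
\[
Y_1={\rm span}\{1,\ \xi_i,\ \xi_i\xi_j,\ \xi_i|\xi|^2\},\qquad E_k=L^{-1}Y_k,
\]
where for $k\geq2$ the space $Y_k$ is spanned by $Y_{k-1}$ and the functions
\begin{equation}\label{Yk}
\begin{array}{ll}
\xi_jX_a\varphi,\quad X_a^*(\xi_j\varphi) & (\varphi\in E_{k-1},\ 0\leq j\leq3,\ 0\leq a\leq4),\\[0.5ex]
\Gamma(\varphi,\psi),\quad\Gamma^*(\varphi,\psi) & (\varphi\in E_i,\ \psi\in E_{k-i},\ 1\leq i\leq k-1).
\end{array}
\end{equation}
Lemma~\ref{class} shows that these operations are well defined.
The space in \eqref{model} is
\begin{equation}\label{V}
V=Y_N+\sum_{j=0}^3\xi_jE_N.
\end{equation}

In the next formulas $P$ may also be the identity, in which case \eqref{model} is \eqref{BG}.
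The operators $X_a^*$ preserve $\sN$ and $Y_1$, and $v_l\sN\subset Y_1\subset V$.
In particular $\Pi X_ag=0$.
Hence the $\sN$-component of \eqref{model} is $X[\partial_tw]1=-\Pi v_l\cD_l(1+g)$, whichever $P$ is used.
These are the five conservation laws, and we write them as $\partial_tw=\cA(w,g)$.
The expression $\cA$ is affine in $g$, and it involves $g$ only through the moments $\ip{g}{y}$, $y\in Y_1$, and their first derivatives.
The system $\partial_tw=\cA(w,0)$ is the compressible Euler system.
Now \eqref{model} reads
\begin{equation}\label{split}
\partial_tw=\cA(w,g),\qquad \partial_tg=\cB(w,g)-\e^{-1}q(w,g),
\end{equation}
where
\[
\cB=-(P-\Pi)\{X[\cA(w,g)]g+v_lP\cD_l(1+g)\},\qquad q=\rho\sigma P(Lg-\Gamma(g,g)).
\]

Our first theorem shows that the model is free from Bobylev's instability.

\begin{theorem}\label{T1}
The system \eqref{model} is symmetric hyperbolic at every state $Z$.
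It is invariant under rotations and Galilean transformations, and $M_w(1+g)$ satisfies the local conservation laws of mass, momentum and energy.
The linearization at any constant state $(w,0)$ is stable in $L^2$, uniformly in $\e$.

Moreover, there is $\kappa=\kappa(N)>0$ with the following property.
For every integer $m\geq3$ and every $K_0>0$ there are $t_1,C>0$ such that, if $\e\in(0,1]$, $\|Z(0)\|_m\leq K_0$ and $\|g(0)\|_\infty\leq\kappa/2$, then \eqref{model} has a unique solution $Z\in C([0,t_1];H^m)$, and $\|Z(t)\|_m\leq C$.
\end{theorem}

The Chapman--Enskog series of \eqref{split} is the formal series $g=\sum_{k\geq1}\e^kg_k[w]$ that solves the second equation when $\partial_tw$ is eliminated by the first.
We denote its coefficients by $g_k$ for the Boltzmann equation and by $h_k$ for the model, and put
\[
g^{(n)}=\sum_{k=1}^n\e^kg_k,\qquad h^{(n)}=\sum_{k=1}^n\e^kh_k,\qquad \widetilde F[w]=M_w(1+g^{(n)}[w]).
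\]
The second theorem concerns the approximation of the equations.

\begin{theorem}\label{T2}
We have $h_k=g_k$ for $k\leq N$, and $\ip{h_k}{y}=\ip{g_k}{y}$ for $k\leq2N$ and $y\in Y_1$.
Thus the model reproduces the stress and the heat flux of the nonlinear Boltzmann equation through the order $\e^{2N}$.
\end{theorem}

We turn to the approximation of the solutions.
Solutions of \eqref{BE} are understood to be nonnegative with $(1+|v|)^3F\in L^\infty_{t,x}L^1_v$; they are unique by Lemma~\ref{pos}.

\begin{theorem}\label{T3}
Let $w^{\rm E}\in C([0,t_*];H^{s+n})$ solve the Euler system, with initial value $w^0$.
Let $\theta>\sup(\sigma^{\rm E})^2$ and $K_0>0$.
There are $\e_0,C>0$ such that the following holds for $\e\leq\e_0$.
If $g^0$, with values in $V\ominus\sN$, and $F^0\geq0$ satisfy
\begin{equation}\label{prep}
\|g^0-h^{(n)}[w^0]\|_s\leq K_0\e^n,\qquad \|F^0-\widetilde F[w^0]\|_{H^2(\T;L^2_\theta)}\leq K_0\e^{n+1},
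\end{equation}
then the solution $(w,g)$ of \eqref{model} with data $(w^0,g^0)$ and the solution $F$ of \eqref{BE} with data $F^0$ exist on $[0,t_*]$.
On this interval they satisfy
\begin{align}
\|F-M_w(1+g)\|_{L^2(\T;L^2_\theta)}&\leq C\e^{N+1},\label{err1}\\
\Bigl\|\int_{\R^3}y(v)\bigl(F-M_w(1+g)\bigr)\dd v\Bigr\|_0&\leq C\e^{2N+1}
\quad\mbox{for } y=1,\ v_i,\ v_iv_j,\ v_i|v|^2.\label{err2}
\end{align}
\end{theorem}

\begin{remark}{\rm
Nonnegative data satisfying \eqref{prep} exist for small $\e$.
Multiply $g^{(n)}[w^0]$ by a smooth cutoff at $|\xi|^2\sim A|\log\e|$, with $A$ large.
The discarded tail is $O(\e^{n+1})$.
The remaining part is bounded by $1/2$, because the $g_k$ grow more slowly than any Gaussian (Lemma~\ref{class}).}
\end{remark}

Near equilibrium the data need no preparation, and the estimates hold without limit in time.
In particular they cover the viscous time scale $1/\e$.

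\begin{theorem}\label{T4}
There are $\delta,\e_0,C_0,C>0$, depending only on $N$, such that the following holds for $\e\leq\e_0$.
Let $F^0=\mu(v)(1+f^0)\geq0$ have the same total mass, momentum and energy as $\mu(v)$, and let $\|f^0\|_{s+n}\leq\delta\e$.
Then \eqref{BE} has a global solution $F$.
Let $w^0$ be its hydrodynamic field at the time $t_\e=C_0\e|\log\e|$.
The solution of \eqref{model} with data $(w^0,h^{(n)}[w^0])$ at $t=t_\e$ is global, and \eqref{err1}--\eqref{err2} hold with $\theta=1$ for all $t\geq t_\e$.
\end{theorem}

\begin{remark}{\rm
The model with $N=1$ has at most $45$ unknowns and attains the Burnett order.
The model with $N=2$ exceeds the super-Burnett order.
Global existence for \eqref{BE} in the regime of Theorem~\ref{T4} is known, see for instance \cite{Guo}; the new part is the approximation.
We do not claim an $H$-theorem for the model or the positivity of $M_w(1+g)$, and we do not treat boundaries or shocks.}
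\end{remark}

\section{Estimates of the collision operator and related spaces}\label{s3}
We recall some classical facts for hard spheres; see \cite[Chapter~3]{Gla} and \cite{GPS}.
We have $\sqrt\mu\,L(r/\sqrt\mu)=\nu r-Kr$, where $\nu(\xi)\simeq1+|\xi|$ and $K$ has the kernel
\begin{equation}\label{kernel}
a_1y^{-1}e^{-(y^2+z^2)/8}-a_2\,y\,e^{-(|\xi|^2+|\tilde\xi|^2)/4},\qquad
y=|\xi-\tilde\xi|,\quad z=\frac{|\xi|^2-|\tilde\xi|^2}{y},
\end{equation}
with constants $a_1,a_2>0$.
The operator $L$ is self-adjoint in $\sH$, its kernel is $\sN$, and
\begin{equation}\label{gap}
\ip{L\varphi}{\varphi}\geq c\,|\nu^{1/2}\varphi^\perp|^2.
\end{equation}
The range of $\Gamma$ is orthogonal to $\sN$.
Finally, for every $\theta>0$,
\begin{equation}\label{bil}
\|\nu^{-1/2}Q(F,G)\|_{L^2_\theta}\leq C_\theta\bigl(\|F\|_{L^2_\theta}\|\nu^{1/2}G\|_{L^2_\theta}+\|\nu^{1/2}F\|_{L^2_\theta}\|G\|_{L^2_\theta}\bigr).
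\end{equation}

\begin{lemma}\label{Kw}
Suppose that $|\log W(\xi)-\log W(\tilde\xi)|\leq a\bigl||\xi|^2-|\tilde\xi|^2\bigr|+b|\xi-\tilde\xi|$ with $a<1/4$.
Then $\|WKr\|_{L^2}\leq C(a,b)\|Wr\|_{L^2}$.
\end{lemma}

\begin{proof}
Since $|\xi|^2+|\tilde\xi|^2\geq(y^2+z^2)/2$, the kernel of $WKW^{-1}$ is bounded by
\[
C(y+y^{-1})\exp\bigl(-(y^2+z^2)/8+ay|z|+by\bigr)\leq C(y+y^{-1})e^{-cy^2}.
\]
Schur's test completes the proof.
\end{proof}

Let $\sS$ be the space of smooth functions of $\xi$ all of whose derivatives are $O(e^{a|\xi|^2})$ for every $a>0$.

\begin{lemma}\label{class}
The space $\sS$ is stable under $\xi_j$, $X_a$, $X_a^*$, $\Gamma$, $\Gamma^*$ and $L^{-1}$.
In particular $Y_k$, $E_k$ and $V$ are contained in $\sS$.
\end{lemma}

\begin{proof}
The first three cases are clear. Next,
\begin{align*}
\Gamma(\varphi,\psi)&=\frac12\int B\mu_*(\varphi'\psi_*'+\varphi_*'\psi'-\varphi\psi_*-\varphi_*\psi)\dd\xi_*\dd\omega,\\
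\Gamma^*(\varphi,\psi)&=\frac12\int B\mu_*\varphi_*(\psi'+\psi_*'-\psi-\psi_*)\dd\xi_*\dd\omega.
\end{align*}
If $\xi_*-\xi$ is taken as the variable of integration, then $B$ does not depend on $\xi$ and we can differentiate under the integral.
The required growth follows from $|\xi'|^2+|\xi_*'|^2=|\xi|^2+|\xi_*|^2$.

To treat $L^{-1}$, let $\sH_\cap$ be the intersection of the spaces $L^2(e^{-a|\xi|^2}\dd\xi)$, $0<a<1/2$.
By Sobolev's inequality, $\sS$ consists of the functions whose derivatives all lie in $\sH_\cap$.
By \eqref{bil}, $\Gamma$ maps $\sH_\cap\times\sH_\cap$ into $\sH_\cap$.

Suppose that $\varphi\in\sH$ and $\psi=L\varphi\in\sH_\cap$.
Put $r=\sqrt\mu\,\varphi$ and $W=\exp(a\min\{|\xi|^2,j\})$ with $0<a<1/4$.
Using $r=\nu^{-1}(Kr+\sqrt\mu\,\psi)$ for $|\xi|>b$, we obtain from Lemma~\ref{Kw} that
\[
\|Wr\|_{L^2}\leq e^{ab^2}\|r\|_{L^2}+Cb^{-1}\bigl(\|Wr\|_{L^2}+\|W\sqrt\mu\,\psi\|_{L^2}\bigr),
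\]
with $C$ independent of $j$.
We take $b$ large and let $j\to\infty$. This shows that $\varphi\in\sH_\cap$.

Suppose in addition that $\nabla\psi\in\sH_\cap$.
Let $\tau_h$ be the translation by $h$ in the $i$th direction, and $\Delta_h=(\tau_h-1)/h$.
Since $Q$ commutes with translations,
\[
2Q(\mu,\Delta_h(\mu\varphi))=-\Delta_h(\mu\psi)-2Q(\Delta_h\mu,\tau_h(\mu\varphi)).
\]
The right-hand side divided by $\mu$ is bounded in $\sH$ as $h\to0$, and so is $\Pi(\mu^{-1}\Delta_h(\mu\varphi))$.
By \eqref{gap} we get $X_i\varphi=-\mu^{-1}\partial_{\xi_i}(\mu\varphi)\in\sH$, and
\[
LX_i\varphi=X_i\psi+2\Gamma(\xi_i,\varphi)\in\sH_\cap.
\]
Hence $X_i\varphi\in\sH_\cap$ by the previous step.
If $\psi\in\sS$, this argument can be repeated indefinitely, because $X_i\Gamma(\varphi,\chi)=\Gamma(X_i\varphi,\chi)+\Gamma(\varphi,X_i\chi)$.
Thus $\varphi\in\sS$.
\end{proof}

The next lemma is the method of compensating functions \cite{SK,Kaw}.

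\begin{lemma}\label{comp}
For $m\geq1$ there is a quadratic form $I_m$, with $|I_m(\varphi)|\lesssim\|\varphi\|_m^2$, such that the following holds.
Let $P$ be the identity or the projection onto $V$.
If $\varphi=P\varphi$ solves $\partial_t\varphi+P\xi_l\partial_l\varphi+\e^{-1}PL\varphi=S$, then
\[
\frac{\rm d}{{\rm d}t}I_m(\varphi)+c\|\nabla\Pi\varphi\|_{m-1}^2\leq C\bigl(\e^{-2}\|\varphi^\perp\|_m^2+\|\nu^{-1/2}S\|_{m-1}^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $P_1$ be the projection onto $Y_1$, and let $A(\omega)=P_1(\xi\cdot\omega)P_1$ for $\omega\in S^2$.
If $0\neq\chi\in\sN$, then $A(\omega)\chi=(\xi\cdot\omega)\chi$ has higher degree than $\chi$.
So no eigenvector of the symmetric matrix $A(\omega)$ lies in the kernel of $P_1-\Pi$ on $Y_1$.
Under this condition \cite[Theorem~1.1]{SK} provides skew-symmetric operators $J(\omega)$ on $Y_1$, bounded in $\omega$, such that the symmetric part of $J(\omega)A(\omega)+P_1-\Pi$ is uniformly positive definite.
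We extend $J$ by zero on $Y_1^\perp$.
Since $|\varphi-P_1\varphi|\leq|\varphi^\perp|$, it follows that
\[
{\rm Re}\,\ip{J(\omega)(\xi\cdot\omega)\varphi}{\varphi}\geq c|\Pi\varphi|^2-C|\varphi^\perp|^2.
\]
In terms of the Fourier coefficients of $\varphi$ we put
\[
I_m(\varphi)=\sum_{\ell\neq0}|\ell|^{2m-1}\ip{-iJ(\ell/|\ell|)\hat\varphi(\ell)}{\hat\varphi(\ell)}.
\]
We differentiate in time and use $JP=J$, $|JL\varphi|\lesssim|\varphi^\perp|$ and $|JS|\lesssim|\nu^{-1/2}S|$.
Young's inequality then gives the estimate.
\end{proof}

We also record a standard consequence of the conservation of energy in collisions.

\begin{lemma}\label{pos}
Consider solutions of \eqref{BE}, not assumed nonnegative, with $(1+|v|)^3F\in L^\infty_{t,x}L^1_v$.
If $F(0)\geq0$, then $F\geq0$, and $F$ is determined by $F(0)$.
\end{lemma}

\begin{proof}
Write $Q(F,G)=Q^+(F,G)-(F\nu_G+G\nu_F)/2$ with $\nu_F=\int BF_*\dd v_*\dd\omega$.
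For $F,G\geq0$,
\[
\int(1+|v|^2)\bigl(2Q^+(F,G)-G\nu_F\bigr)\dd v=\int(1+|v|^2)F\nu_G\dd v
\lesssim\|(1+|v|)^3F\|_{L^1_v}\|(1+|v|^2)G\|_{L^1_v}.
\]
The negative part of a solution satisfies
\[
\e(\partial_t+v\cdot\nabla)F_-\leq2Q^+(F_+,F_-)-F_-\nu_{F_+}+F_-\nu_{F_-}.
\]
The difference $D$ and the sum $\Sigma$ of two nonnegative solutions satisfy
\[
2\e(\partial_t+v\cdot\nabla)|D|\leq2Q^+(\Sigma,|D|)-|D|\nu_\Sigma+\Sigma\nu_{|D|}.
\]
In both cases we integrate against $1+|v|^2$ and apply Gronwall's inequality.
\end{proof}

\section{Uniform estimate of the solution I}\label{s4}
This section proves Theorem~\ref{T1}.
The estimates are of the type known for relaxation systems \cite{Yong}.

The conservation laws were derived in Section~\ref{s2}.
The space $V$ is invariant under rotations.
The velocity $u$ enters \eqref{model} only through its derivatives and through $\cD_t+u_l\cD_l$, which gives the Galilean invariance.

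Define $U(Z):\R^5\times(V\ominus\sN)\to V$ by
\begin{equation}\label{U}
U(Z)\dot Z=X[\dot w]1+\bigl(\dot g+PX[\dot w]g\bigr).
\end{equation}
The first term lies in $\sN$ and determines $\dot w$, and the second lies in $V\ominus\sN$.
So $U(Z)$ is invertible for every $Z$, and $U(Z)(0,\dot g)=\dot g$.
With the symmetric matrices $C_l=Pv_lP$, the model is
\[
U\partial_tZ+C_lU\partial_lZ=-\e^{-1}q.
\]
Multiplication by $U^{\rm T}$ makes it symmetric hyperbolic.
Equivalently,
\begin{equation}\label{quasi}
\partial_tZ+A_l(Z)\partial_lZ=-\e^{-1}(0,q),\qquad A_l=U^{-1}C_lU.
\end{equation}
After linearization at a constant state $(w,0)$, the function $\varphi=U\dot Z$ solves
$\partial_t\varphi+C_l\partial_l\varphi+\e^{-1}\rho\sigma PL\varphi=0$.
Hence $\|\varphi\|_0$ does not increase.

Since $V$ has finite dimension, \eqref{gap} allows us to fix $\kappa\in(0,1]$ so that
\begin{equation}\label{kappa}
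\ip{Ld-\Gamma(g,d)}{d}\geq c|d|^2\qquad\mbox{for } d,g\in V\ominus\sN,\ |g|\leq2\kappa.
\end{equation}

\begin{lemma}\label{energy}
Let $m\geq3$, and let $Z$ be a solution with $\|w\|_\infty\leq K_0$ and $\|g\|_\infty\leq\kappa$.
Then $\cE_m=\sum_{|\alpha|\leq m}\|U(Z)\partial^\alpha Z\|_0^2$ is equivalent to $\|Z\|_m^2$, and
\begin{gather}
\cE_m'+c\e^{-1}\|g\|_m^2\leq C\bigl(\|\nabla Z\|_\infty+\e^{-1}\|g\|_\infty\bigr)\|Z\|_m^2,\label{en1}\\
\|g(t)\|_\infty\leq e^{-ct/\e}\|g(0)\|_\infty+C\int_0^te^{-c(t-t')/\e}\|\nabla Z\|_\infty\dd t',\label{en2}\\
\|Z(t)\|_m\leq C\|Z(0)\|_m\exp\Bigl(C\int_0^t\|\nabla Z\|_\infty\dd t'\Bigr).\label{en3}
\end{gather}
The constants depend only on $N$, $m$ and $K_0$.
\end{lemma}

\begin{proof}
The function $\varphi_\alpha=U\partial^\alpha Z$ satisfies
\[
\partial_t\varphi_\alpha+C_l\partial_l\varphi_\alpha
=(\partial_tU+C_l\partial_lU)\partial^\alpha Z-U[\partial^\alpha,A_l]\partial_lZ-\e^{-1}\partial^\alpha q.
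\]
We take the $L^2$ product with $\varphi_\alpha$.
Because $|\partial_tZ|\lesssim|\nabla Z|+\e^{-1}|g|$, Moser's inequalities bound the contributions of all terms except the last by the right-hand side of \eqref{en1}.

For the last term, let $1\leq|\beta|\leq|\alpha|$ and $\vartheta=|\beta|/|\alpha|$.
The Gagliardo--Nirenberg inequality gives
\[
\|\partial^\beta(\rho\sigma)\,\partial^{\alpha-\beta}g\|_0\lesssim(\|w\|_m\|g\|_\infty)^{\vartheta}\|g\|_m^{1-\vartheta}.
\]
Therefore, for every $\eta>0$,
\[
\|\partial^\alpha q-\rho\sigma PL\partial^\alpha g\|_0\leq\eta\|g\|_m+C_\eta\|g\|_\infty\|Z\|_m.
\]
Since $q\perp\sN$, \eqref{U} yields
$\ip{\partial^\alpha q}{\varphi_\alpha}=\ip{\partial^\alpha q}{\partial^\alpha g+X[\partial^\alpha w]g}$.
The integral of this expression is at least
\[
c\|\partial^\alpha g\|_0^2-\eta\|g\|_m^2-C_\eta\|g\|_\infty\|Z\|_m^2.
\]
Summing over $\alpha$ and taking $\eta$ small, we obtain \eqref{en1}.

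Estimate \eqref{en2} follows at each point $x$ from \eqref{split}, \eqref{kappa} and $|\cB|\lesssim|\nabla Z|$.
It implies $\e^{-1}\int_0^t\|g\|_\infty\dd t'\lesssim1+\int_0^t\|\nabla Z\|_\infty\dd t'$.
Now \eqref{en3} follows from \eqref{en1}.
\end{proof}

For fixed $\e$, the theory of symmetric hyperbolic systems \cite{Maj} gives a unique local solution, which continues as long as $\|Z\|_m$ is bounded.
We have $|\partial_tw|\lesssim|\nabla Z|$.
Together with \eqref{en2}, this shows that $w$ remains bounded and that $\|g\|_\infty<\kappa$ as long as $\int_0^t\|\nabla Z\|_\infty\dd t'$ stays below a fixed small number.
By \eqref{en3} and the embedding $H^m\subset W^{1,\infty}$, this is the case on an interval independent of $\e$.
Theorem~\ref{T1} is proved.

\section{Uniform estimate of the solution II}\label{s5}
We now extend the bounds to the time intervals of Theorems~\ref{T3} and~\ref{T4}.
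We shall use the following elementary estimate.
Suppose that $\partial_td+\e^{-1}\Lambda(t,x)d=f$, where the matrix $\Lambda$ is bounded in $W^{m,\infty}(\T)$ and $\ip{\Lambda d}{d}\geq c|d|^2$.
Then
\begin{equation}\label{damp}
\|d(t)\|_m\lesssim e^{-c't/\e}\|d(0)\|_m+\int_0^te^{-c'(t-t')/\e}\|f\|_m\dd t'.
\end{equation}
To see this, differentiate $\sum_{|\alpha|\leq m}\eta^{|\alpha|}\|\partial^\alpha d\|_0^2$ in time.
For small $\eta$ the commutators are absorbed by the damping.

\begin{lemma}\label{euler}
Under the hypotheses of Theorem~\ref{T3} and for small $\e$, the solution $Z$ exists on $[0,t_*]$.
It satisfies $\|Z\|_s\leq C$, $\|g\|_3\leq C\e$ and $\|w-w^{\rm E}\|_3\leq C\e^{1/2}$.
\end{lemma}

\begin{proof}
Consider the largest interval on which $\|w-w^{\rm E}\|_{W^{1,\infty}}\leq1$ and $\|g\|_{W^{1,\infty}}\leq\kappa$.
There $\|Z\|_s\leq C$ by \eqref{en3}.
We apply \eqref{damp} with $d=g$, $\Lambda=\rho\sigma P(L-\Gamma(g,\cdot))$ and $f=\cB$.
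Since $\|g^0\|_s\lesssim\e$, we obtain $\|g\|_3\lesssim\e$.

Hence $w$ solves the Euler system up to $O(\e)$ in $L^2$.
That system is symmetric hyperbolic, as is seen by taking $V=\sN$ in Section~\ref{s4}.
So $\|w-w^{\rm E}\|_0\lesssim\e$, and interpolation gives $\|w-w^{\rm E}\|_3\lesssim\e^{1/2}$.
For small $\e$ these bounds improve the two that define the interval, which is therefore all of $[0,t_*]$.
\end{proof}

\begin{lemma}\label{global}
There are $\delta_1,\e_1,C>0$ with the following property.
Suppose that $\e\leq\e_1$, that $\|Z(0)\|_s\leq\delta_1\e$, and that $M_{w(0)}$ has the same total mass, momentum and energy as $\mu(v)$.
Then $Z$ is global, and $\|Z(t)\|_s\leq Ce^{-c\e t}\|Z(0)\|_s$.
\end{lemma}

\begin{proof}
Assume that $\|Z\|_s\leq\delta_2\e$ on some interval, with $\delta_2$ small.
The conservation laws show that the mean value of $w$ is $O(\|w\|_0^2)$.
Hence $\|w\|_s\lesssim\|\nabla w\|_{s-1}$.

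By \eqref{quasi}, the function $\varphi=U(0)Z$ solves the equation of Lemma~\ref{comp}, with $\varphi^\perp=g$ and
\[
\|S\|_{s-1}\lesssim\|Z\|_s\bigl(\|Z\|_s+\e^{-1}\|g\|_s\bigr).
\]
Put $\cE=\cE_s+\eta\e I_s(\varphi)$, with $\eta$ small and independent of $\delta_2$.
Then $\cE\simeq\|Z\|_s^2$, and \eqref{en1} and Lemma~\ref{comp} give
\[
\cE'+c\bigl(\e\|Z\|_s^2+\e^{-1}\|g\|_s^2\bigr)\leq C\delta_2\bigl(\e\|Z\|_s^2+\e^{-1}\|g\|_s^2\bigr).
\]
For small $\delta_2$ we get $\cE'+c\e\cE\leq0$.
We choose $\delta_1\ll\delta_2$ and conclude by continuity.
\end{proof}

\section{Consistency of the model I}\label{s6}
In this section we prove Theorem~\ref{T2}.
By a differential expression we mean a polynomial in the spatial derivatives of $w$ whose coefficients are smooth functions of $w$.

Insert $g=\sum_k\e^kg_k$ into $\cA$ and write $\cA(w,g)=\sum_i\e^i\cA_i$.
Then $\cA_0=\cA(w,0)$.
For $i\geq1$, $\cA_i$ depends on the series only through the moments $\ip{g_i}{y}$, $y\in Y_1$.
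Let $\partial^{(i)}$ be the derivation of differential expressions that commutes with $\nabla$ and maps $w$ to $\cA_i$.
With $g_0=1$, the terms of order $\e^{k-1}$ in \eqref{split} give
\begin{equation}\label{rec}
\begin{split}
\rho\sigma PLg_k={}&\rho\sigma\sum_{i=1}^{k-1}P\Gamma(g_i,g_{k-i})\\
&-(P-\Pi)\Bigl\{\sum_{i=1}^{k-1}\bigl(\partial^{(k-1-i)}+X[\cA_{k-1-i}]\bigr)g_i+v_lP\cD_lg_{k-1}\Bigr\}.
\end{split}
\end{equation}
For $P=I$ this recursion defines the $g_k$, and for the projection onto $V$ it defines the $h_k$.
Both are orthogonal to $\sN$.
They are finite sums of elements of $\sS$ multiplied by differential expressions, and each monomial contains exactly $k$ derivatives.

\begin{lemma}\label{direct}
For every $k\geq1$, $g_k$ takes its values in $E_k$. For $k\leq N$ we have $h_k=g_k$.
\end{lemma}

\begin{proof}
We use induction on $k$.
For $k=1$ we have $v_l\cD_l1\in Y_1$.
For $k\geq2$ the right-hand side of \eqref{rec} with $P=I$ lies in $Y_k$, by \eqref{Yk}.
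Thus $g_k\in E_k$.

Let $k\leq N$, and suppose that $h_i=g_i$ for $i<k$.
Then the two recursions contain the same $\cA_i$ at step $k$.
Since $\cD_lg_{k-1}\in Y_k\subset V$, the inner projection in \eqref{rec} has no effect.
Hence $PL(h_k-g_k)=0$.
But $h_k-g_k\in V\ominus\sN$, and so $h_k=g_k$ by \eqref{gap}.
\end{proof}

The next lemma is the duality argument.
It says that the error at each order is orthogonal to the test functions of the complementary order.

\begin{lemma}\label{dual}
Put $e_k=g_k-h_k$. If $k,j\geq1$ and $k+j\leq2N+1$, then $\ip{e_k}{y}=0$ for all $y\in Y_j$.
\end{lemma}

\begin{proof}
We use induction on $k$.
For $k\leq N$ we have $e_k=0$.
Let $N<k\leq2N$ and $k+j\leq2N+1$, so that $j\leq N$.
The induction hypothesis with $j=1$ shows that $\cA_i$ and $\partial^{(i)}$ are the same in the two recursions for all $i<k$.

For $y\in Y_j$ put $z=L^{-1}y\in E_j$.
By \eqref{V} we have $z\in V\ominus\sN$ and $v_lz\in V$.
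Consequently all the projections disappear when \eqref{rec} is paired with $z$.
Moreover $\ip{Le_k}{z}=\ip{e_k}{y}$, because $e_k\perp\sN$.
Subtracting the two recursions, we find
\begin{align*}
\rho\sigma\ip{e_k}{y}={}&\rho\sigma\sum_{i=1}^{k-1}\ip{\Gamma(g_i,g_{k-i})-\Gamma(h_i,h_{k-i})}{z}\\
&-\sum_{i=1}^{k-1}\Bigl\{\partial^{(k-1-i)}\ip{e_i}{z}+\ip{e_i}{X[\cA_{k-1-i}]^*z}\Bigr\}\\
&-u_l\partial_l\ip{e_{k-1}}{z}-\sigma\partial_l\ip{e_{k-1}}{\xi_lz}-\ip{e_{k-1}}{X[\partial_lw]^*(v_lz)}.
\end{align*}
In the last two lines, an error $e_i$ with $i\leq k-1$ is paired with elements of $Y_{j+1}$.
Since $i+(j+1)\leq2N+1$, all these pairings vanish identically by the induction hypothesis.

In each term of the first line we may assume $i\leq k-i$, by the symmetry of $\Gamma$.
Then $i\leq N$, so that $h_i=g_i\in E_i$.
The term therefore equals $\ip{e_{k-i}}{\Gamma^*(g_i,z)}$, and $\Gamma^*(g_i,z)\in Y_{i+j}$.
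Since $(k-i)+(i+j)\leq2N+1$, it vanishes as well.
\end{proof}

Theorem~\ref{T2} consists of Lemma~\ref{direct} and the case $j=1$ of Lemma~\ref{dual}.

\section{Consistency of the model II}\label{s7}
The function $M_w(1+g)$ given by the model solves \eqref{BE} only up to $O(\e^N)$ in general, which is not sufficient for \eqref{err2}.
As in \cite{Igu}, we replace it by a modified approximation of about twice the order, constructed from the same $w$.
This is $\widetilde F[w]$. We denote its residual by
\[
\mathfrak r[w]=(\partial_t+v\cdot\nabla)\widetilde F[w]-\e^{-1}Q(\widetilde F[w],\widetilde F[w]).
\]

For a differential expression $g$, let $g'[w]$ be its linearization at $w$.
By the construction in Section~\ref{s6},
\begin{equation}\label{trunc}
g^{(n)\prime}[w]\,\cA(w,g^{(n)})-\cB(w,g^{(n)})+\e^{-1}q(w,g^{(n)})=\e^n\mathcal R[w]\qquad(P=I).
\end{equation}
Here $\mathcal R$ is a polynomial in $\e$ whose coefficients are finite sums of elements of $\sS$ multiplied by differential expressions.
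Each of its monomials contains between $n+1$ and $2n+1$ derivatives.
The same identity holds for $h^{(n)}$ and the model, with another remainder of this type.

\begin{lemma}\label{res}
Let $m\geq2$, and let $w(t,x)$ be any function with $\|w\|_{m+2n+1}\leq K_0$ and $\sigma^2\leq2\theta-K_0^{-1}$.
Put $e=\partial_tw-\cA(w,g^{(n)}[w])$. Then
\[
\|\mathfrak r[w]\|_{H^m(\T;L^2_\theta)}\leq C\bigl(\|e\|_{m+n}+\e^n\|\nabla w\|_{m+2n}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{BG} and \eqref{trunc},
\[
\mathfrak r[w]=M_w\bigl\{X[e](1+g^{(n)})+g^{(n)\prime}[w]\,e+\e^n\mathcal R[w]\bigr\}.
\]
For $\varphi\in\sS$, the map $w\mapsto M_w\varphi(\xi)$ is smooth from $\{\sigma^2<2\theta\}$ into $L^2_\theta$.
The estimate follows because $H^m$ is an algebra and $g^{(n)\prime}[w]$ is a differential operator of order at most $n$.
\end{proof}

\begin{lemma}\label{slow}
Let $\lambda=1$ or $\lambda=\e$.
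Let $Z$ solve the model on an interval, bounded or not, and suppose that
\[
\|Z\|_s\leq K_0\lambda,\qquad\|g\|_\infty\leq\kappa,\qquad\sigma^2\leq2\theta-K_0^{-1}.
\]
Suppose also that $d=g-h^{(n)}[w]$ satisfies $\|d\|_{s-n}\leq K_0\e^n\lambda$ at the initial time.
Then, for small $\e$ and uniformly on the interval,
\[
\|d\|_{n+3}+\|\mathfrak r[w]\|_{H^2(\T;L^2_\theta)}\leq C\e^n\lambda.
\]
\end{lemma}

\begin{proof}
Write $h=h^{(n)}[w]$.
By \eqref{split} and the analogue of \eqref{trunc} for the model,
\begin{align*}
\partial_td+\e^{-1}\rho\sigma P\bigl(Ld-\Gamma(g+h,d)\bigr)
={}&\cB(w,g)-\cB(w,h)\\
&-h^{(n)\prime}[w]\bigl(\cA(w,g)-\cA(w,h)\bigr)-\e^n\mathcal R[w].
\end{align*}
For $2\leq m\leq s-2n-1$, the right-hand side is bounded in $H^m$ by $C(\|d\|_{m+n+1}+\e^n\lambda)$.
Since $h=O(\e)$, we may use \eqref{kappa} and \eqref{damp}. They give
\[
\sup_t\|d\|_m\lesssim\e\sup_t\|d\|_{m+n+1}+\e^n\lambda.
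\]
We start from $\|d\|_{s-n}\lesssim\lambda$ and use this inequality $n$ times.
As $s-n-n(n+1)\geq n+3$, we obtain $\|d\|_{n+3}\lesssim\e^n\lambda$.

Next we write
\[
e=\{\cA(w,g)-\cA(w,h)\}+\{\cA(w,h)-\cA(w,g^{(n)})\}.
\]
The first difference is $O(\e^n\lambda)$ in $H^{n+2}$, by what we have just shown.
So is the second, because by Theorem~\ref{T2} the $Y_1$-moments of $h$ and $g^{(n)}$ differ only at the order $\e^n$.
Lemma~\ref{res} with $m=2$ completes the proof.
\end{proof}

In the situation of Lemma~\ref{slow} we have
\[
\widetilde F[w]-M_w(1+g)=M_w(g^{(n)}-h^{(n)}-d).
\]
By Theorem~\ref{T2} this is $O(\e^{N+1})$ in $L^2(\T;L^2_\theta)$.
Each function $y(u+\sigma\xi)$ in \eqref{err2} belongs to $Y_1$, so that the corresponding moments are $O(\e^{2N+1})$.
Therefore \eqref{err1} and \eqref{err2} will follow once we prove that
\begin{equation}\label{target}
\sup_t\|F-\widetilde F[w]\|_{L^2(\T;L^2_\theta)}\lesssim\e^n.
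\end{equation}

\section{Rigorous justification of the model I}\label{s8}
Here we prove Theorem~\ref{T3}.
Let $w$ be given by Lemma~\ref{euler}, and put $M=M_w$.
For small $\e$ we have $\sigma^2\leq\theta-c$, and $w$, $\nabla w$ and $\partial_tw$ are bounded in $C^2(\T)$.
We use the norms
\[
\|R\|_*^2=\sum_{|\alpha|\leq2}\|(\e\partial_x)^\alpha R\|_{L^2(\T;L^2_\theta)}^2,\qquad
\|R\|_{*,\pm}=\|(1+|v|)^{\pm1/2}R\|_*.
\]
The same norms with $L^2(\dd v)$ in place of $L^2_\theta$ are denoted by $\|\cdot\|_\circ$ and $\|\cdot\|_{\circ,\pm}$.
For $\gamma\geq1$ we put
\[
\tn{R}^2=\sup_{0\leq t\leq t_*}e^{-\gamma t}\|R\|_*^2+\gamma\int_0^{t_*}e^{-\gamma t}\|R\|_{*,+}^2\dd t.
\]
The following stability estimate rests on a variant of Caflisch's decomposition \cite{Caf}.

\begin{lemma}\label{lin}
There are $\gamma_0$ and $C$ such that, for small $\e$ and $\gamma_0\leq\gamma\leq\e^{-2}$, the equation
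\[
(\partial_t+v\cdot\nabla)R=2\e^{-1}Q(M,R)+S
\]
has a solution which depends linearly on $(R(0),S)$ and satisfies
\[
\tn{R}^2\leq C\Bigl(\e^{-1}\|R(0)\|_*^2+\int_0^{t_*}e^{-\gamma t}\|S\|_{*,-}^2\dd t\Bigr).
\]
\end{lemma}

\begin{proof}
Write $2Q(M,R)=-\nu_MR+K_MR$, where $\nu_M\simeq1+|v|$.
The operator $K_M$ is bounded on $L^2_\theta$, uniformly in $(t,x)$.
Indeed, Lemma~\ref{Kw} applies to $W=\sqrt M\,e^{|v|^2/4\theta}$, because the coefficient of $|\xi|^2$ in $\log W$ is $-(1-\sigma^2/\theta)/4$.
Let $\chi$ be the indicator function of $\{|v|\leq b\}$.
For $b$ large and fixed,
\begin{equation}\label{far}
\bigl((\nu_M-(1-\chi)K_M)R,R\bigr)_{L^2_\theta}\geq(c-Cb^{-1/2})\|\nu^{1/2}R\|_{L^2_\theta}^2\geq\frac c2\|\nu^{1/2}R\|_{L^2_\theta}^2.
\end{equation}

Put $L_Mr=-2M^{-1/2}Q(M,\sqrt M\,r)$.
We seek $R=R_1+\sqrt M\,r$, where $R_1(0)=R(0)$, $r(0)=0$ and
\begin{align}
(\partial_t+v\cdot\nabla)R_1+\e^{-1}(\nu_M-(1-\chi)K_M)R_1&=-r\,(\partial_t+v\cdot\nabla)\sqrt M+S,\label{R1}\\
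(\partial_t+v\cdot\nabla)r+\e^{-1}L_Mr&=\e^{-1}M^{-1/2}\chi K_MR_1.\label{r}
\end{align}
This system is a bounded perturbation of transport with the absorption rate $\nu_M/\e$.
So it is solvable, and it remains to estimate the solution.
Since $\sigma^2\leq\theta-c$, multiplication by $\sqrt M$ times any polynomial is bounded from $L^2(\dd v)$ to $L^2_\theta$.

We apply $(\e\partial_x)^\alpha$ to \eqref{R1}.
Each derivative falling on $M$ produces a factor $\e$.
By \eqref{bil}, the commutators therefore contribute at most $C\|R_1\|_{*,+}^2$ to the energy identity.
For small $\e$ they are absorbed by \eqref{far}, and we obtain
\begin{equation}\label{eR1}
\frac{\rm d}{{\rm d}t}\|R_1\|_*^2+c\e^{-1}\|R_1\|_{*,+}^2\leq C\e\bigl(\|r\|_\circ^2+\|S\|_{*,-}^2\bigr).
\end{equation}

We treat \eqref{r} in the same way.
The derivatives of $\nu_M$ with respect to $w$ are $O(1+|v|)$.
Differentiating the kernel \eqref{kernel} with respect to $w$, at fixed $v$ and $\tilde v$, multiplies its first term by a polynomial in $(y,z)$ and its second term by a polynomial in $(\xi,\tilde\xi)$.
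The resulting operators are bounded on $L^2(\dd v)$ by Schur's test.
So the commutators contribute at most $C\|r\|_{\circ,+}^2$.

Let $\Pi_M$ be the projection onto the kernel of $L_M$, and put
\[
\mathscr D=\sum_{|\alpha|\leq2}\|\nu^{1/2}(I-\Pi_M)(\e\partial_x)^\alpha r\|_{L^2}^2.
\]
Then $\|r\|_{\circ,+}^2\lesssim\|r\|_\circ^2+\mathscr D$, while \eqref{gap} provides the dissipation $c\e^{-1}\mathscr D$.
The right-hand side of \eqref{r} is supported in $|v|\leq b$, and its norm is at most $C\e^{-1}\|R_1\|_{*,+}$.
Hence
\begin{equation}\label{er}
\frac{\rm d}{{\rm d}t}\|r\|_\circ^2\leq C\|r\|_\circ^2+C\e^{-2}\|R_1\|_{*,+}^2.
\end{equation}

For a large constant $A$, put $\cE=\|r\|_\circ^2+A\e^{-1}\|R_1\|_*^2$.
By \eqref{eR1} and \eqref{er},
\[
\cE'+\e^{-2}\|R_1\|_{*,+}^2\leq C\|r\|_\circ^2+C\|S\|_{*,-}^2.
\]
We multiply by $e^{-\gamma t}$ and integrate.
The lemma follows from $\|R\|_*^2\lesssim\cE$ and $\|R\|_{*,+}\lesssim\|r\|_\circ+\|R_1\|_{*,+}$.
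\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\widetilde F[w]=M+\e F_1$.
Then $\nu^{1/2}F_1$ is bounded in $C^2(\T;L^2_\theta)$.
The function $F=\widetilde F[w]+R$ solves \eqref{BE} if $R$ solves the equation of Lemma~\ref{lin} with
\[
S=S(R)=2Q(F_1,R)+\e^{-1}Q(R,R)-\mathfrak r[w].
\]
By \eqref{bil} and Sobolev's inequality in the variable $x/\e$,
\[
\|Q(R,\tilde R)\|_{*,-}\lesssim\e^{-3/2}\bigl(\|R\|_*\|\tilde R\|_{*,+}+\|R\|_{*,+}\|\tilde R\|_*\bigr).
\]
Therefore
\[
\int_0^{t_*}e^{-\gamma t}\|S(R)-S(\tilde R)\|_{*,-}^2\dd t
\leq C\bigl\{\gamma^{-1}+\e^{-5}e^{\gamma t_*}(\tn{R}+\tn{\tilde R})^2\bigr\}\tn{R-\tilde R}^2,
\]
with $C$ independent of $\gamma$.
By \eqref{prep} and Lemma~\ref{slow} with $\lambda=1$, we have $\|R(0)\|_*\lesssim\e^{n+1}$ and $\|\mathfrak r[w]\|_*\lesssim\e^n$.

We first fix $\gamma$ large and then take $\e$ small.
Since $2n-5\geq1$, the solution operator of Lemma~\ref{lin} composed with $S(\cdot)$ is a contraction of a ball $\tn{R}\leq C\e^n$ into itself.
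Its fixed point gives a solution $F$ of \eqref{BE}, which is nonnegative and unique by Lemma~\ref{pos}.
This proves \eqref{target}, and hence the theorem.
\end{proof}

\section{Rigorous justification of the model II}\label{s9}
It remains to prove Theorem~\ref{T4}.
In this section we write distribution functions as $\mu(v)(1+f)$ and regard $f$ as an $\sH$-valued function, with $\xi=v$.
We put $\|f\|_{m,\pm}=\|\nu^{\pm1/2}f\|_m$.

\begin{lemma}\label{near}
For $m\geq2$ there are $\delta_3,C>0$ such that the following holds for small $\e$.
Suppose that $\int_{\T}\Pi S\dd x=0$, and that
\[
\sup_t\|\tilde f\|_{m,+}\leq\delta_3\e,\qquad A:=\|r(0)\|_m+\e^{-1}\sup_t\|S\|_m\leq\delta_3\e.
\]
Then the equation
\begin{equation}\label{pert}
(\partial_t+v\cdot\nabla)r+\e^{-1}Lr=\e^{-1}\Gamma(2\tilde f+r,r)+S
\end{equation}
has a global solution with $\sup_t\|r\|_m\leq CA$.
\end{lemma}

\begin{proof}
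First replace $\Gamma(2\tilde f+r,r)$ by a given function $S_1$ with $\Pi S_1=0$.
Then the mean value of $\Pi r$ is constant in time, and \eqref{gap} gives
\[
\frac{\rm d}{{\rm d}t}\|r\|_m^2+c\e^{-1}\|r^\perp\|_{m,+}^2\leq C\e^{-1}\|S_1\|_{m,-}^2+2\|r\|_m\|S\|_m.
\]
Put $\cE=\|r\|_m^2+\eta\e I_m(r)$ with $\eta$ small.
Lemma~\ref{comp} and Poincar\'e's inequality yield
\[
\cE'+c_1\e\cE+c\e\|r\|_{m,+}^2\leq C\e^{-1}\|S_1\|_{m,-}^2+C\e A^2.
\]
In terms of the norm
\[
[r]^2=\sup_t\Bigl\{\|r(t)\|_m^2+\e\int_0^te^{-c_1\e(t-t')}\|r\|_{m,+}^2\dd t'\Bigr\},
\]
we obtain
\[
[r]^2\lesssim A^2+\e^{-1}\sup_t\int_0^te^{-c_1\e(t-t')}\|S_1\|_{m,-}^2\dd t'.
\]
If $S_1=\Gamma(f_1,f_2)$, the last term is at most $C\e^{-2}[f_1]^2[f_2]^2$, by \eqref{bil}.
Moreover $[\tilde f]\lesssim\delta_3\e$.
For small $\delta_3$, the contraction principle solves \eqref{pert} in a ball $[r]\leq CA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
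Lemma~\ref{near} with $m=s+n$, $\tilde f=0$ and $S=0$ gives a global solution $F=\mu(1+f)$ with $\|f\|_{s+n}\lesssim\delta\e$.
Its hydrodynamic field satisfies $\|w^{\rm B}\|_{s+n}\lesssim\delta\e$.

We first show that $F$ becomes well prepared after the initial layer.
Write $\widetilde F[w^{\rm B}]=\mu(1+f^{\rm B})$ and $d=f-f^{\rm B}$.
Then $\|f^{\rm B}\|_{s,+}+\|d\|_s\lesssim\delta\e$.
Also $\Pi d=0$, because $F$ and $\widetilde F[w^{\rm B}]$ have the same hydrodynamic field.

The fluxes of these two functions differ by moments of $d$.
So the conservation laws for $F$ give
\[
\|\partial_tw^{\rm B}-\cA(w^{\rm B},g^{(n)}[w^{\rm B}])\|_m\lesssim\|d\|_{m+1}.
\]
By Lemma~\ref{res}, for $2\leq m\leq s-n-1$,
\[
\|\mu^{-1}\mathfrak r[w^{\rm B}]\|_m\lesssim\|d\|_{m+n+1}+\e^{n+1}.
\]
Now $d$ solves \eqref{pert} with $\tilde f=f^{\rm B}$ and $S=-\mu^{-1}\mathfrak r[w^{\rm B}]$.
Since $\Pi d=0$, \eqref{gap} controls the whole of $\|d\|_{m,+}$, and the term containing $\Gamma$ is absorbed by \eqref{bil}.
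Hence
\[
\|d(t)\|_m\lesssim e^{-ct/\e}\|d(0)\|_m+\int_0^te^{-c(t-t')/\e}\bigl(\|d\|_{m+n+1}+\e^{n+1}\bigr)\dd t'.
\]
Starting from $\|d\|_s\lesssim\e$, we find by induction that
\[
\|d(t)\|_{s-j(n+1)}\lesssim e^{-c_jt/\e}+\e^{j+1}\qquad(j=0,1,\ldots,n),
\]
with $c_j>0$.
Thus $\|d(t_\e)\|_2\lesssim\e^{n+1}$ if $C_0\geq(n+1)/c_n$.

We now start the model at $t_\e$, with $w^0=w^{\rm B}(t_\e)$.
For small $\delta$, Lemma~\ref{global} shows that its solution is global and that $\|Z\|_s\lesssim\delta\e$.
Lemma~\ref{slow} with $\lambda=\e$ and $\theta=1$ gives $\|\mu^{-1}\mathfrak r[w]\|_2\lesssim\e^{n+1}$.
The mean value of $\Pi(\mu^{-1}\mathfrak r[w])$ vanishes, because the model conserves mass, momentum and energy.

We apply Lemma~\ref{near} from the time $t_\e$, with
\[
m=2,\qquad\mu(1+\tilde f)=\widetilde F[w],\qquad S=-\mu^{-1}\mathfrak r[w],\qquad r(t_\e)=d(t_\e).
\]
Here $A\lesssim\e^n$.
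We obtain a solution $\widetilde F[w]+\mu r$ of \eqref{BE} with $\sup_{t\geq t_\e}\|r\|_2\lesssim\e^n$.
It equals $F$ at $t=t_\e$, and hence at all later times by Lemma~\ref{pos}.
This proves \eqref{target} for $t\geq t_\e$, and the theorem follows.
\end{proof}

\end{document}
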